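\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\begin{document}

\title{Laser-induced Kondo effect without heating: Exact results for alkaline-earth fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}



\begin{abstract}
We show, without mean-field theory or any assumption of thermalization, that a clock laser can drive ultracold alkaline-earth fermions into a Kondo-singlet state with arbitrarily little heating. A suddenly applied laser, as proposed previously, is first shown to fail at weak coupling: the effective temperature is at least linear in the laser amplitude and thus exceeds the Kondo temperature. We then start from a band insulator and lock the detuning to the laser intensity. In suitable lattices in one to three dimensions, and for any number $N$ of spin components, the ground state is known exactly along the whole sweep. We prove that its gap never falls below the minimum of the Kondo coupling over the Brillouin zone. A sweep of duration $\tau$ therefore deposits a heat $O(\tau^{-2})$ per site, uniformly in the system size. The resulting spin entanglement persists at all later times, and it survives weak exchange interactions and imperfect loading. We also obtain an exact law for the spin selectivity of the screening.
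\end{abstract}

\maketitle

The screening of local moments by itinerant fermions, known as the Kondo effect, is the mechanism behind heavy fermions and Kondo insulators \cite{Hewson}. Ultracold alkaline-earth-like atoms (AEAs) supply both ingredients through their $^1S_0$ and $^3P_0$ states. Most schemes couple the two by collisional spin exchange \cite{Gorshkov,FossFeig,Riegger,Maki,XuZhang}. Nakagawa and Kawakami proposed to generate the coupling with a laser instead, and concluded that the accompanying heating always leaves the gas below the Kondo temperature $T_K$ \cite{NK}. That conclusion rests on a numerical solution of slave-boson mean-field equations and on an assumed thermal steady state, and the heating beyond mean-field theory was left open. Later studies addressed the ground-state phases in one dimension \cite{NK2}, irradiated Kondo insulators \cite{Takasan}, and the dynamics of a driven impurity \cite{Kanasz}. To our knowledge, it has not been settled whether the laser-induced Kondo state of a lattice withstands heating at a finite number $N$ of spin components.

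In this Letter, we treat this problem by exact methods. We find that the mean-field conclusion is incorrect for a weak laser, which heats the gas far above $T_K$ when it is switched on suddenly. We then give a protocol that provably works. Our main idea is to start with all atoms in a filled $^1S_0$ band, and to sweep the detuning in proportion to the laser intensity. Along this path the Hamiltonian is a sum of squares, and we prove an explicit lower bound on its gap which is independent of $N$, the laser strength, and the system size. The atoms are thereby carried into a Kondo insulator with as little heating as desired.

For $N=2$, the sum-of-squares form and its ground state belong to the class discovered by Brandt and Giesekus \cite{BG} and extended by Strack \cite{Strack} and Tasaki \cite{Tasaki1}, who also proved uniqueness \cite{Tasaki2}. A gap in this class was expected on the basis of correlation functions and numerical studies of chains \cite{BaresLee,Yamanaka,Giesekus,Kimura}, but we are not aware of a proof. For general $N$, the Kondo insulator is understood in the limit where the exchange dominates the hopping \cite{Totsuka}. Our gap bound needs neither this limit nor SU($N$) symmetry, which the optical coupling of AEAs lacks. The use of a band insulator as a low-entropy starting point follows Ref.~\cite{Lubasch}.

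\textit{Setup}.--- We take a periodic $d$-dimensional lattice with $N_s$ unit cells. Each cell has a mobile $^1S_0$ orbital $c_{i\sigma}$ and a localized $^3P_0$ orbital $f_{i\sigma}$, where $\sigma=-I,\cdots,I$ and $N=2I+1\geq2$. As in Ref.~\cite{NK}, the repulsion between $^3P_0$ atoms is infinite. We include the projection in the $f$ operators, so that
\begin{equation}
f_{i\sigma}f^\dag_{i\sigma'}=\delta_{\sigma\sigma'}P_i,\qquad f^\dag_{i\sigma}f^\dag_{i\sigma'}=0,
\label{algebra}
\end{equation}
with $P_i=1-n_{fi}$ and $n_{fi}=\sum_\sigma f^\dag_{i\sigma}f_{i\sigma}$. These operators anticommute with the $c$ operators and with the $f$ operators of other sites. In the frame rotating with a $\pi$-polarized laser, the Hamiltonian is
\begin{align}
\mathcal{H}={}&\sum_{\bm{k},\sigma}\varepsilon_c(\bm{k})c^\dag_{\bm{k}\sigma}c_{\bm{k}\sigma}+\varepsilon_f\sum_i n_{fi}\notag\\
&+\sum_{i,\sigma}\alpha_\sigma(f^\dag_{i\sigma}B_{i\sigma}+\mathrm{H.c.}).
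\label{H}
\end{align}
Here $\alpha_\sigma=\alpha\sigma$ is proportional to the laser amplitude, and $\varepsilon_f$ is set by the laser frequency. The operator $B_{i\sigma}=\sum_jb_{ij}c_{j\sigma}$ contains the overlaps of the Wannier functions. We take $b_{ij}$ to be translation invariant and of finite range, with Fourier transform $b(\bm{k})$. We also write $A_N=\sum_\sigma\sigma^2=N(N^2-1)/12$. Other polarizations are covered in the Supplemental Material \cite{supple}.

\textit{Heating by a suddenly applied laser}.--- The protocol of Ref.~\cite{NK} uses the on-site coupling $\alpha b_{ij}=V\delta_{ij}$. It starts from one $^3P_0$ atom per site and a partially filled Fermi sea with chemical potential $\mu_0>\varepsilon_f$, which we take at zero temperature. Suppose, as assumed there, that the system relaxes to a Gibbs state with the initial energy and atom number. For the exact Hamiltonian and any fixed $N$, we prove that the temperature of this state obeys \cite{supple}
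\begin{equation}
T\geq cV
\label{nogo}
\end{equation}
at small $V$, with a constant $c>0$. Since $T_K$ vanishes as $\exp(-\mathrm{const}/V^2)$, \textit{the ratio $T/T_K$ diverges as the laser becomes weak}. The reason is that virtual optical transitions lower the energy by an amount of order $V^2$ per site, and a sudden switch releases this amount as heat. The slave-boson saddle point omits this energy. Equation (\ref{nogo}) does not exclude $T<T_K$ for a strong laser, but it shows that heating has to be controlled by the protocol.

\textit{Exact Kondo state under the laser field}.--- From now on we impose
\begin{equation}
\varepsilon_c(\bm{k})=-|b(\bm{k})|^2,\qquad \varepsilon_f=-A_N\alpha^2,
\label{lock}
\end{equation}
and assume that
\begin{equation}
0<\Delta\leq|b(\bm{k})|^2\leq J_{\max},
\end{equation}
where $\Delta$ and $J_{\max}$ are the extrema over the Brillouin zone. The second condition in Eq.~(\ref{lock}) locks the detuning to the intensity. The first one is a condition on the lattice, in which we are free to shift the common zero of energy and to rescale $b$ against $\alpha$.

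In a chain with hopping $t_c>0$, the first condition requires no tuning. Let the $^3P_0$ lattice be displaced \cite{Gerbier}, so that each of its sites overlaps two $^1S_0$ sites in a ratio $1:r$ with $0<r<1$, and let the laser propagate perpendicular to the chain. We may then choose $B_{i\sigma}=\sqrt{t_c/r}\,(c_{i\sigma}+rc_{i+1,\sigma})$, which gives $-|b(k)|^2=-2t_c\cos k+\mathrm{const}$ and
\begin{equation}
\Delta=t_c(1-r)^2/r,\qquad J_{\max}=t_c(1+r)^2/r.
\end{equation}
On a triangular (fcc) lattice, we place the $^3P_0$ sites inside the triangles (tetrahedra) of one orientation, with positive overlaps $b_1>b_2+b_3+\cdots$. The condition is then that the hopping between corners $m$ and $n$ equals $b_mb_n$. We return to the on-site geometry below.

Using Eqs.~(\ref{algebra}) and (\ref{lock}) and dropping a constant, we obtain
\begin{equation}
\mathcal{H}=\sum_{i,\sigma}a_{i\sigma}a^\dag_{i\sigma},\qquad a^\dag_{i\sigma}=B^\dag_{i\sigma}-\alpha_\sigma f^\dag_{i\sigma}.
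\label{squares}
\end{equation}
The spin dependence of $\alpha_\sigma$ is harmless here, because $f_{i\sigma}f^\dag_{i\sigma}=P_i$ for every $\sigma$. All the $a^\dag_{i\sigma}$ anticommute and square to zero. Hence $\mathcal{H}\geq0$ has the zero-energy ground state
\begin{equation}
|\Psi_\alpha\rangle\propto\prod_{i,\sigma}a^\dag_{i\sigma}|0\rangle\propto\prod_i\Bigl(1-\sum_\sigma\alpha_\sigma f^\dag_{i\sigma}C_{i\sigma}\Bigr)|\mathrm{BI}\rangle.
\label{GS}
\end{equation}
Here $|\mathrm{BI}\rangle$ is the filled $^1S_0$ band, and $C_{i\sigma}$ is the combination of $c$ operators defined by $\{C_{i\sigma},B^\dag_{j\sigma'}\}=\delta_{ij}\delta_{\sigma\sigma'}$. There is no other zero mode with $NN_s$ atoms, and none with fewer \cite{supple}. At large $\alpha$, each site carries a moment bound to a hole in the orbital $C_i$, as in the Varma-Yafet state of an impurity \cite{Varma}. These screening clouds overlap, and in the chain their size is $1/\ln(1/r)$.

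We now prove that this state is gapped. We compare $\mathcal{H}^2$ with $\mathcal{H}$ \cite{Knabe}, in the spirit of the Bochner method \cite{Boudou} and of inductions on the particle number \cite{Lemm}. Let $x$ and $y$ stand for pairs $(i,\sigma)$. Since the $a^\dag_x$ anticommute,
\begin{equation}
\mathcal{H}^2=\sum_{x,y}a_x\{a^\dag_x,a_y\}a^\dag_y+\sum_xa_x\mathcal{H}a^\dag_x,
\label{Bochner}
\end{equation}
where
\begin{align}
\{a^\dag_{i\sigma},a_{j\sigma'}\}={}&\delta_{\sigma\sigma'}(bb^\dag)_{ji}\notag\\
&+\delta_{ij}\alpha_\sigma\alpha_{\sigma'}(f^\dag_{i\sigma}f_{i\sigma'}+\delta_{\sigma\sigma'}P_i).
\label{anticomm}
\end{align}
The strong correlation enters only through the second line of Eq.~(\ref{anticomm}), and its contribution is nonnegative. Indeed, take any normalized state $\Phi$ and set $\phi_x=a^\dag_x\Phi$. The expectation value of the first sum in Eq.~(\ref{Bochner}) is
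\begin{align}
&\sum_{i,j,\sigma}(bb^\dag)_{ji}\langle\phi_{i\sigma}|\phi_{j\sigma}\rangle+\sum_i\Bigl\|\sum_\sigma\alpha_\sigma f_{i\sigma}\phi_{i\sigma}\Bigr\|^2\notag\\
&+\sum_{i,\sigma}\alpha_\sigma^2\|P_i\phi_{i\sigma}\|^2\geq\Delta\sum_x\|\phi_x\|^2=\Delta\langle\mathcal{H}\rangle.
\end{align}
Let $E_0(n)$ be the lowest energy with $n$ atoms. If $\Phi$ is an $n$-atom eigenstate with energy $E>0$, then each $\phi_x$ has $n+1$ atoms, and Eq.~(\ref{Bochner}) gives $E^2\geq\Delta E+E_0(n+1)E$. Therefore
\begin{equation}
E\geq\Delta+E_0(n+1).
\label{gap}
\end{equation}
We conclude that \textit{for every $N$, laser strength, and system size, $|\Psi_\alpha\rangle$ is the unique ground state with $N$ atoms per cell, and its gap is at least $\Delta$}. By iterating Eq.~(\ref{gap}), we also find that removing $m$ atoms costs at least $m\Delta$. The bound on the gap is attained for on-site $b_{ij}$.

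When $|\varepsilon_f|>J_{\max}$, the $^3P_0$ level lies below the entire band. Without the optical coupling, the system would then consist of a partially filled band and free moments, so the gap is due to Kondo screening. To make this explicit, we define
\begin{equation}
S_i^\dag=A_N^{-1/2}\sum_\sigma\sigma f^\dag_{i\sigma}B_{i\sigma},
\end{equation}
which creates a moment together with its screening hole. For $N=2$, this pair is the usual singlet after the sign of $f_{i\downarrow}$ is reversed \cite{NK2}. As $\alpha\to\infty$, the low-energy part of $\mathcal{H}$ becomes the Kondo lattice model
\begin{equation}
\mathcal{H}_K=\sum_i\Bigl(\sum_\sigma B_{i\sigma}B^\dag_{i\sigma}-S_i^\dag S_i\Bigr),
\label{HK}
\end{equation}
whose exchange coupling at momentum $\bm{k}$ is $|b(\bm{k})|^2$. This model inherits the gap $\Delta$ \cite{supple}. Moreover, a gap implies that connected correlations decay exponentially \cite{HK}. The Ruderman-Kittel-Kasuya-Yosida interaction thus produces no long-range order anywhere on the path (\ref{lock}).

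\textit{Emergence of the Kondo effect without heating}.--- To avoid any assumption about the steady state, we need a criterion for the Kondo effect that applies to arbitrary states. We introduce the heat per cell, the hole energy per cell, and the singlet fraction,
\begin{gather}
Q=\frac{\langle\mathcal{H}\rangle}{N_s},\qquad K=\frac{1}{N_s}\sum_{i,\sigma}\langle B_{i\sigma}B^\dag_{i\sigma}\rangle,\notag\\
\eta=\frac{1}{N_sK}\sum_i\langle S^\dag_iS_i\rangle.
\end{gather}
One always has $\eta\leq1$, and $\eta=1$ in $|\Psi_\alpha\rangle$. Every state with no entanglement between the two orbitals satisfies
\begin{equation}
\eta\leq\kappa_N=\frac{3(N-1)}{N(N+1)},
\label{witness}
\end{equation}
where $\kappa_N=1/2$, $5/14$, and $27/110$ for $N=2$, $6$, and $10$. A measurement of all the $n_{fi}$ leaves $\eta$ unchanged. Thus $\eta>\kappa_N$ certifies entanglement of the spins, and cannot be produced by valence fluctuations alone. In analogy with energy-based entanglement witnesses \cite{Dowling}, a small $Q$ forces a large $\eta$. Any state with $N-p$ atoms per cell ($p\geq0$) and mean $^3P_0$ occupation $n_f$ obeys
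\begin{gather}
\eta\geq1-\frac{Q}{\Delta n_f},\notag\\
1-n_f\leq\frac{\bigl[\sqrt{J_{\max}(1+p)}+\sqrt{Q}\bigr]^2}{|\varepsilon_f|}.
\label{criterion}
\end{gather}
Equations (\ref{witness}) and (\ref{criterion}) are derived in \cite{supple}. They take the place of the condition $T<T_K$.

Our protocol starts from $|\mathrm{BI}\rangle=|\Psi_0\rangle$, which carries no spin entropy. We raise the amplitude as $\alpha g(t/\tau)$, where $g$ is a smooth function with $g(s)=0$ for $s\leq0$ and $g(s)=1$ for $s\geq1$. The frequency follows Eq.~(\ref{lock}) at each instant. Equation (\ref{gap}) supplies the uniform gap required by the many-body adiabatic theorem \cite{BDF,MT}. Since the energy is conserved after the sweep, we obtain \cite{supple}
\begin{equation}
Q(t)\leq C\tau^{-2}\qquad\text{for all }t\geq\tau.
\label{heat}
\end{equation}
The constant $C$ depends on $N$, $b$, $\alpha$, and $g$, but not on $N_s$ or $t$.

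Equations (\ref{criterion}) and (\ref{heat}) give our main result. \textit{For any $\delta>0$, there are a laser strength and a sweep time, both independent of the system size, such that $n_f\geq1-\delta$ and $\eta\geq1-\delta$ at all times after the sweep.} One first chooses $|\varepsilon_f|\gg J_{\max}/\delta$ and then takes $\tau$ large. The statement concerns the exact unitary dynamics, and it holds whether or not the gas thermalizes.

The energy scales involved are those of the hopping. For a chain with $t_c/h=100$~Hz and $r=1/3$, the gap is at least $h\times133$~Hz. A final detuning $|\varepsilon_f|=10J_{\max}\simeq h\times5.3$~kHz gives $n_f\geq0.9$ in the ground state.

\textit{Spin-selective screening}.--- Mean-field theory predicts that the laser acts more strongly on the components with large $|\sigma|$ \cite{NK}. In the state (\ref{GS}), this selectivity takes an exact form. From $B^\dag_{i\sigma}|\Psi_\alpha\rangle=\alpha_\sigma f^\dag_{i\sigma}|\Psi_\alpha\rangle$ and Eq.~(\ref{algebra}), we find $K=|\varepsilon_f|(1-n_f)$ and
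\begin{gather}
K_\sigma\equiv\langle B_{i\sigma}B^\dag_{i\sigma}\rangle=\frac{\sigma^2}{A_N}K,\label{selective}\\
\langle f^\dag_{i\sigma}f_{i\sigma'}B_{i\sigma}B^\dag_{i\sigma'}\rangle=\frac{\sigma\sigma'}{A_N}K.\label{flip}
\end{gather}
Each spin component has as many holes as $^3P_0$ atoms, so its $^3P_0$ population lies between $K_\sigma/J_{\max}$ and $K_\sigma/\Delta$. In particular $K\geq\Delta n_f$, and the spin-flip correlations (\ref{flip}) remain finite in the Kondo limit. The quantity $K_\sigma=N_s^{-1}\sum_{\bm{k}}|b(\bm{k})|^2\langle c_{\bm{k}\sigma}c^\dag_{\bm{k}\sigma}\rangle$ can be read off from spin-resolved momentum distributions. For $^{87}$Sr, Eq.~(\ref{selective}) predicts the ratios $1:9:25:49:81$ at every laser strength.

\textit{Effect of exchange interactions and imperfect loading}.--- In an experiment, Eq.~(\ref{lock}) holds only approximately and further interactions are present. We collect them in a static finite-range term $\mathcal{H}'$, which conserves the atom number and respects the constraint $n_{fi}\leq1$. Let $w$ bound the sum of the norms of its terms acting on any one cell. This covers interorbital exchange of either sign, collisions between $^1S_0$ atoms, errors in the hopping or the detuning, and weak potentials. We also allow the initial $^1S_0$ band to be in any mixed state with $p$ holes per cell, for example a thermal one. In units with $\Delta=1$, Eq.~(\ref{heat}) is then replaced by \cite{supple}
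\begin{equation}
Q(t)\leq C\bigl[\tau^{-2}+(p+w\tau)\tau^d\bigr]\qquad(t\geq\tau\geq1).
\label{robust}
\end{equation}
The choice $\tau=(p+w)^{-1/(d+3)}$ gives $Q=O[(p+w)^{2/(d+3)}]$. By Eq.~(\ref{criterion}), \textit{the Kondo entanglement persists at all later times whenever $p$ and $w$ lie below a threshold independent of the system size}. The effect therefore does not require exact tuning.

The on-site geometry of Ref.~\cite{NK} is included by taking $b_{ij}=\sqrt{J}\delta_{ij}$ and $V=\alpha\sqrt{J}$, with the hopping placed in $\mathcal{H}'$. The $^3P_0$ level then lies at $J-A_NV^2/J$ relative to the band center. In this case an explicit threshold is available. We perform the sweep at $p=0$ with the hopping frozen, and release the hopping afterwards. At the release every site holds exactly $N$ atoms, so that $\langle\mathcal{H}'\rangle=0$. Later each hole gains at most an energy $D$, the distance from the center of the band to its top. Energy conservation gives $Q(t)\leq Q(\tau)+Dn_f$, and hence
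\begin{equation}
\eta(t)\geq1-\frac{D}{J}-\frac{Q(\tau)}{Jn_f}.
\end{equation}
For a sufficiently slow sweep, the two orbitals thus remain entangled if $J>D/(1-\kappa_N)$.

\textit{Summary}.--- We have shown that a weak laser applied suddenly heats the Anderson lattice far above $T_K$, whereas a sweep with the detuning locked to the intensity creates Kondo singlets with arbitrarily little heating. The key step is the gap inequality (\ref{gap}), which holds for every $N$ and all the way from the band insulator to the Kondo limit.

Our results have the following limitations. As in Ref.~\cite{NK}, we used an isolated two-orbital model with infinite $^3P_0$ repulsion. We did not evaluate the constant $C$, so the sweep time required in a given experiment remains to be determined. The state we prepare is a Kondo insulator, possibly lightly doped, in which the largest exchange coupling exceeds the bandwidth. Whether a metallic heavy-fermion liquid with an exponentially small $T_K$ can be reached by a similar sweep is an open question.

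\begin{thebibliography}{99}
\bibitem{Hewson} A. C. Hewson, \textit{The Kondo Problem to Heavy Fermions} (Cambridge University Press, Cambridge, 1993).
\bibitem{Gorshkov} A. V. Gorshkov \textit{et al.}, Nat. Phys. \textbf{6}, 289 (2010).
\bibitem{FossFeig} M. Foss-Feig, M. Hermele, V. Gurarie, and A. M. Rey, Phys. Rev. A \textbf{82}, 053624 (2010).
\bibitem{Riegger} L. Riegger \textit{et al.}, Phys. Rev. Lett. \textbf{120}, 143601 (2018).
\bibitem{Maki} J. Maki, L. Stocker, and O. Zilberberg, arXiv:2601.11449.
\bibitem{XuZhang} C. Xu and P. Zhang, arXiv:2611.40666.
\bibitem{NK} M. Nakagawa and N. Kawakami, Phys. Rev. Lett. \textbf{115}, 165303 (2015).
\bibitem{NK2} M. Nakagawa and N. Kawakami, Phys. Rev. B \textbf{96}, 155133 (2017).
\bibitem{Takasan} K. Takasan, M. Nakagawa, and N. Kawakami, Phys. Rev. B \textbf{96}, 115120 (2017).
\bibitem{Kanasz} M. Kan\'asz-Nagy \textit{et al.}, Phys. Rev. B \textbf{97}, 155156 (2018).
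\bibitem{BG} U. Brandt and A. Giesekus, Phys. Rev. Lett. \textbf{68}, 2648 (1992).
\bibitem{Strack} R. Strack, Phys. Rev. Lett. \textbf{70}, 833 (1993).
\bibitem{Tasaki1} H. Tasaki, Phys. Rev. Lett. \textbf{70}, 3303 (1993).
\bibitem{Tasaki2} H. Tasaki, Phys. Rev. B \textbf{49}, 7763 (1994).
\bibitem{BaresLee} P.-A. Bares and P. A. Lee, Phys. Rev. B \textbf{49}, 8882 (1994).
\bibitem{Yamanaka} M. Yamanaka, S. Honjo, Y. Hatsugai, and M. Kohmoto, J. Stat. Phys. \textbf{84}, 1133 (1996).
\bibitem{Giesekus} A. Giesekus, arXiv:cond-mat/9504087.
\bibitem{Kimura} K. Kimura, Y. Hatsugai, and M. Kohmoto, arXiv:cond-mat/9706203.
\bibitem{Totsuka} K. Totsuka, arXiv:2208.05899.
\bibitem{Lubasch} M. Lubasch, V. Murg, U. Schneider, J. I. Cirac, and M.-C. Ba\~nuls, Phys. Rev. Lett. \textbf{107}, 165301 (2011).
\bibitem{supple} See the Supplemental Material below.
\bibitem{Gerbier} Displaced state-dependent lattices coupled by the clock laser were proposed by F. Gerbier and J. Dalibard, New J. Phys. \textbf{12}, 033007 (2010).
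\bibitem{Varma} C. M. Varma and Y. Yafet, Phys. Rev. B \textbf{13}, 2950 (1976).
\bibitem{Knabe} S. Knabe, J. Stat. Phys. \textbf{52}, 627 (1988).
\bibitem{Boudou} A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, J. Funct. Anal. \textbf{232}, 222 (2006).
\bibitem{Lemm} M. Lemm, B. Nachtergaele, S. Warzel, and A. Young, arXiv:2410.11645.
\bibitem{HK} M. B. Hastings and T. Koma, Commun. Math. Phys. \textbf{265}, 781 (2006).
\bibitem{Dowling} M. R. Dowling, A. C. Doherty, and S. D. Bartlett, Phys. Rev. A \textbf{70}, 062113 (2004).
\bibitem{BDF} S. Bachmann, W. De Roeck, and M. Fraas, Phys. Rev. Lett. \textbf{119}, 060201 (2017).
\bibitem{MT} D. Monaco and S. Teufel, Rev. Math. Phys. \textbf{31}, 1950009 (2019); arXiv:1707.01852.
\bibitem{NSY} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. \textbf{717}, 93 (2018); arXiv:1705.08553.
\end{thebibliography}

\pagebreak
\begin{widetext}
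\section{Supplemental material}

\subsection{Effective temperature after a sudden switch}

We derive Eq.~(\ref{nogo}). The Hamiltonian is Eq.~(\ref{H}) with the optical coupling $V(Y+Y^\dag)$, where $Y=\sum_iY_i$ and $Y_i=\sum_\sigma\sigma c^\dag_{i\sigma}f_{i\sigma}$. The conditions (\ref{lock}) are not imposed in this section. We assume that the hopping amplitudes are absolutely summable and that the density of states is bounded by $\rho_{\max}$, as on the cubic lattice. The initial Fermi sea has filling $\nu<1$ per spin, and we set $\gamma=\mu_0-\varepsilon_f>0$. The initial energy $E_{\mathrm{ini}}$ does not depend on the state of the $^3P_0$ spins. Let $\rho_T$ be a grand-canonical Gibbs state at $T>0$ with the initial mean energy and atom number, and let $s$ be its entropy per site. We take $N_s\to\infty$ at fixed $V$, with $0<V\leq1$ in units of the bandwidth.

First we bound $T$ in terms of $s$. Let $\rho_0$ be the product of the Fermi sea and maximally mixed $^3P_0$ spins. We use the trial states $\rho_\theta=e^{\theta G}\rho_0e^{-\theta G}$ with $G=Y-Y^\dag$. They all have the initial atom number and the entropy $N_s\ln N$. Their energy $E(\theta)$ satisfies $E(0)=E_{\mathrm{ini}}$ and
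\begin{equation*}
E'(0)=\mathrm{Tr}\,\rho_0[\mathcal{H},G]=2V\sum_i\mathrm{Tr}\,\rho_0[Y_i^\dag,Y_i]=2VN_s\frac{A_N(1-\nu)}{N}.
\end{equation*}
Only the optical coupling contributes here, because the other commutators change the number of $^3P_0$ atoms. Since $G$ is a sum of bounded on-site terms, $|E''(\theta)|\leq\|[[\mathcal{H},G],G]\|\leq C_1N_s$ with $C_1$ independent of $V$ and $N_s$. At $\theta=-E'(0)/(C_1N_s)$ we thus have $E(\theta)\leq E_{\mathrm{ini}}-qV^2N_s$, where $q=2A_N^2(1-\nu)^2/(N^2C_1)$. The Gibbs state minimizes the grand potential, and comparison with $\rho_\theta$ gives
\begin{equation}
T(s-\ln N)\geq qV^2.
\label{S1}
\end{equation}

Next we bound $s$. Let $\zeta=1-n_f$ in $\rho_T$, and let $m_{\bm{k}\sigma}$ be the absolute deviation of the $^1S_0$ occupation from its value in the Fermi sea. We define $X=N_s^{-1}\sum_{\bm{k},\sigma}|\varepsilon_c(\bm{k})-\mu_0|m_{\bm{k}\sigma}$. The two conservation laws give
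\begin{equation*}
X+\gamma\zeta=-\frac{V}{N_s}\langle Y+Y^\dag\rangle\leq2V\sqrt{A_N\zeta}.
\end{equation*}
The inequality follows from $|\langle Y_i\rangle|^2\leq\langle Y_iY_i^\dag\rangle$ and $Y_iY_i^\dag=P_i\sum_\sigma\sigma^2c^\dag_{i\sigma}c_{i\sigma}\leq A_NP_i$. Hence $\zeta\leq4A_NV^2/\gamma^2$ and $X\leq A_NV^2/\gamma$.

The von Neumann entropy is at most the Shannon entropy of the occupation numbers, which is subadditive. With the binary entropy $h_2$, this yields
\begin{equation*}
s\leq\ln N+h_2(\zeta)+\frac{1}{N_s}\sum_{\bm{k},\sigma}h_2(m_{\bm{k}\sigma}).
\end{equation*}
We apply $h_2(m)\leq zm+\ln(1+e^{-z})$ with $z=|\varepsilon_c(\bm{k})-\mu_0|/V$, and use $\int_{-\infty}^\infty\mathrm{d}z\ln(1+e^{-|z|})=\pi^2/6$. For small $V$ we obtain
\begin{equation}
s-\ln N\leq h_2(\zeta)+\frac{A_NV}{\gamma}+\frac{\pi^2}{6}N\rho_{\max}V\leq C_2V,
\label{S2}
\end{equation}
since $h_2(\zeta)=O(V^2|\ln V|)$. Equations (\ref{S1}) and (\ref{S2}) give $T\geq(q/C_2)V$.

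\subsection{Properties of the exact ground state}

\textit{Existence and uniqueness}.--- Since $\Delta>0$, the matrix $b$ is invertible, and the $B^\dag_{i\sigma}$ span the same space as the $c^\dag_{i\sigma}$. The component of $\prod a^\dag_{i\sigma}|0\rangle$ without $^3P_0$ atoms is therefore a nonzero multiple of $|\mathrm{BI}\rangle$, so this state does not vanish.

Now let $\Phi$ be any zero mode with a definite atom number, so that $a^\dag_{i\sigma}\Phi=0$ for all $i$ and $\sigma$. We decompose $\Phi=\sum_m\Phi_m$ according to the number $m$ of $^3P_0$ atoms, and let $m_0$ be the smallest $m$ with $\Phi_m\neq0$. The component of $a^\dag_{i\sigma}\Phi$ with $m_0$ such atoms is $B^\dag_{i\sigma}\Phi_{m_0}$. It vanishes for all $i$ and $\sigma$ only if the band is full in $\Phi_{m_0}$. Thus $\Phi$ has $NN_s+m_0$ atoms, and there is no zero mode with fewer than $NN_s$ atoms. With exactly $NN_s$ atoms, every zero mode has a nonzero component along $|\mathrm{BI}\rangle$. Two independent zero modes could be combined to cancel this component, so the zero mode is unique.

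For the second form in Eq.~(\ref{GS}), we set $X_j=\sum_\sigma\alpha_\sigma f^\dag_{j\sigma}C_{j\sigma}$ with $C_{j\sigma}=\sum_l(b^{-1})^*_{lj}c_{l\sigma}$. The $X_j$ commute with each other, and $[a^\dag_{i\sigma},X_j]=-\delta_{ij}\alpha_\sigma f^\dag_{i\sigma}$. Together with $X_if^\dag_{i\sigma}=0$, this gives $a^\dag_{i\sigma}(1-X_i)|\mathrm{BI}\rangle=0$. Hence $\prod_j(1-X_j)|\mathrm{BI}\rangle$ is a zero mode, and it is proportional to the first form by uniqueness.

\textit{Sharpness}.--- For $b_{ij}=\sqrt{\Delta}\,\delta_{ij}$ the sites decouple. On one site, the state $f^\dag_{\sigma}c_{\sigma'}|\mathrm{BI}\rangle$ with $\sigma\neq\sigma'$ is annihilated by the optical coupling and has energy exactly $\Delta$.

\textit{Kondo limit}.--- With $\Lambda=\sqrt{A_N}\,\alpha$, Eq.~(\ref{squares}) reads
\begin{equation*}
\mathcal{H}=\sum_i\Bigl[\Lambda^2P_i+\Lambda(S_i+S_i^\dag)+\sum_\sigma B_{i\sigma}B^\dag_{i\sigma}\Bigr].
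\end{equation*}
Let $\Lambda\to\infty$ at fixed $N_s$. By second-order degenerate perturbation theory, the eigenvalues that stay finite converge, with multiplicity, to those of $\mathcal{H}_K$ in the subspace where all $n_{fi}=1$. Since $\Delta$ depends neither on $\Lambda$ nor on $N_s$, the Kondo lattice model with $N-1$ conduction atoms per cell has a unique ground state and a gap of at least $\Delta$.

\textit{Other polarizations}.--- For a general polarization, $\alpha_\sigma$ is replaced by a matrix in spin space. The first line of Eq.~(\ref{H}) is invariant under separate U($N$) rotations of $c$ and $f$. A singular value decomposition therefore restores the form (\ref{H}) with some real numbers $\alpha_\sigma$. The ground state, the gap, and the heating bounds carry over with $\varepsilon_f=-\sum_\sigma\alpha_\sigma^2$. In the definition of $S_i$, the factor $\sigma/\sqrt{A_N}$ becomes $\alpha_\sigma/|\varepsilon_f|^{1/2}$, and $\kappa_N$ becomes $\max_\sigma\alpha_\sigma^2/|\varepsilon_f|$.

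\subsection{Bounds on the singlet fraction}

We write $u_\sigma=\sigma/\sqrt{A_N}$, so that $S_i=-\sum_\sigma u_\sigma f_{i\sigma}B^\dag_{i\sigma}$. The row of operators $(u_\sigma f_{i\sigma})_\sigma$ has norm one, because $\sum_\sigma u_\sigma^2f_{i\sigma}f^\dag_{i\sigma}=P_i$. It follows that $S_i^\dag S_i\leq\sum_\sigma B_{i\sigma}B^\dag_{i\sigma}$, and thus $\eta\leq1$.

For a product of a $^1S_0$ state and a $^3P_0$ state, we have
\begin{equation*}
\langle S_i^\dag S_i\rangle=\sum_{\sigma,\sigma'}F_{\sigma\sigma'}R_{\sigma\sigma'},\qquad F_{\sigma\sigma'}=u_\sigma u_{\sigma'}\langle f^\dag_{i\sigma}f_{i\sigma'}\rangle,\qquad R_{\sigma\sigma'}=\langle B_{i\sigma}B^\dag_{i\sigma'}\rangle.
\end{equation*}
Both matrices are positive semidefinite, and $\mathrm{Tr}F\leq\max_\sigma u_\sigma^2=I^2/A_N=\kappa_N$. Therefore $\langle S_i^\dag S_i\rangle\leq\kappa_N\mathrm{Tr}R$. This inequality is linear in the state and extends to mixtures of product states, which proves Eq.~(\ref{witness}).

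Using $P_iS_i=S_i$, we obtain the operator identity
\begin{equation*}
\mathcal{H}=\sum_i(\Lambda P_i+S_i)^\dag(\Lambda P_i+S_i)+\mathcal{H}_K,
\end{equation*}
which implies $Q\geq K(1-\eta)$. A state with $N-p$ atoms per cell has $n_f+p$ holes per cell in the band, so that
\begin{equation*}
\Delta(n_f+p)\leq K\leq J_{\max}(n_f+p).
\end{equation*}
This gives the first line of Eq.~(\ref{criterion}). For the second line, we apply the triangle inequality to $\alpha_\sigma f^\dag_{i\sigma}=B^\dag_{i\sigma}-a^\dag_{i\sigma}$, with the seminorm $(N_s^{-1}\sum_x\langle O_x^\dag O_x\rangle)^{1/2}$ on families of operators $O_x$. The result is $\sqrt{|\varepsilon_f|(1-n_f)}\leq\sqrt{K}+\sqrt{Q}$, and we insert $K\leq J_{\max}(1+p)$.

\subsection{Real-time evolution during and after the sweep}

We set $\Delta=1$, take $\tau\geq1$, and label the cells by a $d$-dimensional torus of even side. Constants denoted by $C$ do not depend on $N_s$, $\tau$, $t$, $p$, or $w$. We use two published results for lattice fermions with bounded, finite-range, number-conserving interactions.

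(i) \textit{Adiabatic theorem} [Theorem 3.1(b) of Ref.~\cite{MT}]. Let $H(s)$ be smooth in $s$ and constant for $s\leq0$ and for $s\geq1$. Suppose that it has a unique ground state in Fock space, with a gap bounded below uniformly in $s$ and $N_s$. Evolve the ground state of $H(0)$ with $H(t/\tau)$ up to $t=\tau$. Then the expectation value per cell of any sum of bounded, finite-range, number-conserving terms differs from its value in the ground state of $H(1)$ by at most $C\tau^{-2}$. (Of the two first-order corrections in that theorem, one vanishes where $H(s)$ is constant, and the other is only a phase for a nondegenerate state.)

(ii) \textit{Lieb-Robinson bound} [Theorem 3.1 of Ref.~\cite{NSY}]. Let $O$ and $O'$ be even operators with supports of bounded size at a distance $\ell$. If $O(t,t')$ is the Heisenberg evolution of $O$ between the times $t'$ and $t$, then $\|[O(t,t'),O']\|\leq C\|O\|\|O'\|e^{v|t-t'|-\ell}$, with $v$ independent of $N_s$.

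\textit{Ideal sweep}.--- To apply (i), we need a gap in the entire Fock space. We represent $f^\dag_{i\sigma}$ as the canonical creation operator multiplied by the projector onto an empty $^3P_0$ orbital, and define $\mathcal{H}$ by Eq.~(\ref{squares}). With the total atom number $\hat{\mathcal{N}}$, we set
\begin{equation*}
H=\mathcal{H}+\tfrac12(\hat{\mathcal{N}}-NN_s).
\end{equation*}
The added term does not affect the evolution of number-conserving observables. Consider first the subspace without multiple occupancy. By Eq.~(\ref{gap}), $H\geq m/2$ when $m$ atoms are missing, and $H\geq1$ on excited states with $NN_s$ atoms. When there are $m$ extra atoms, $H\geq m/2$ because $\mathcal{H}\geq0$.

On a multiply occupied site, $f_{i\sigma}$ and $f^\dag_{i\sigma}$ both vanish. The $^3P_0$ atoms there are frozen, and the remaining atoms are described by Eq.~(\ref{squares}) with $\alpha_\sigma=0$ on that site. The proofs of Eq.~(\ref{gap}) and of the absence of zero modes apply unchanged to this case. The remaining atoms thus contribute a nonnegative amount to $H$, while the frozen ones contribute at least $1$.

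Hence $|\Psi_\alpha\rangle$ is the unique ground state of $H$ in Fock space, with a gap of at least $1/2$ for every $\alpha$. We apply (i) to the final Hamiltonian $\mathcal{H}$, whose ground-state expectation value is zero, and obtain $Q(\tau)\leq C\tau^{-2}$. Energy conservation then gives Eq.~(\ref{heat}).

\textit{Additional interactions}.--- Let $O=\sum_\sigma a_{i\sigma}a^\dag_{i\sigma}$ at the final laser strength. Let $U$ and $U'$ be the propagators from $0$ to $\tau$ without and with $\mathcal{H}'$. Duhamel's formula and (ii) give
\begin{equation}
\|U'^\dag OU'-U^\dag OU\|\leq\int_0^\tau\mathrm{d}t\,\|[\mathcal{H}',O(\tau,t)]\|\leq Cw\tau^{d+1}.
\label{S3}
\end{equation}
Here we used the trivial commutator bound for the terms of $\mathcal{H}'$ within a distance $v\tau$ of cell $i$, and (ii) for all other terms.

\textit{Initial holes}.--- Let $O_R$ be the evolution of $O$ generated by those terms of $\mathcal{H}(t)$ that lie in the ball of radius $R$ around cell $i$. We choose $R=(v+1)\tau+R_0$, where $R_0$ is the range of $O$. Applying Duhamel's formula and (ii) to the terms that cross the surface of the ball, we find
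\begin{equation}
\|U^\dag OU-O_R\|\leq CR^{d-1}e^{v\tau-R}\leq C\tau^{-2}.
\label{S4}
\end{equation}
The operator $O_R$ conserves the number of atoms in the ball. Initially the $^3P_0$ orbitals are empty, so the ball either is in the state $|\mathrm{BI}\rangle$ or contains fewer atoms, and $O_R$ has no matrix elements between these two alternatives. If $q_i$ is the probability of the second alternative, then
\begin{equation}
\bigl|\langle O_R\rangle_{\mathrm{ini}}-\langle\mathrm{BI}|O_R|\mathrm{BI}\rangle\bigr|\leq2\|O\|q_i.
\label{S5}
\end{equation}
The probability $q_i$ is at most the mean number of holes in the ball. Its average over $i$ is therefore at most $Cp\tau^d$.

Combining Eqs.~(\ref{S3})--(\ref{S5}) with the result for the ideal sweep proves Eq.~(\ref{robust}) at $t=\tau$. For $t>\tau$, the energy $\langle\mathcal{H}+\mathcal{H}'\rangle$ is conserved and $\|\mathcal{H}'\|\leq wN_s$. Thus $Q(t)\leq Q(\tau)+2w$, and the last term can be absorbed into the constant in Eq.~(\ref{robust}).

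\end{widetext}

\end{document}
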